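\documentclass[11pt,a4paper]{article}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Def}{Definition}
\newtheorem{Asm}{Assumption}
\newtheorem{Rem}{Remark}
\newtheorem{Clm}{Claim}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\dFM}{d_{\mathrm{FM}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\title{Stochastic extinction:\\ convergence in distribution without tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
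Benaïm, Hahn and Tough showed that a Markov process approaching an extinction set converges in distribution, provided that it is tight in a region where the boundary dynamics converge uniformly. We replace their criterion by necessary and sufficient conditions. Our main result concerns processes that depend on their initial state in a Lipschitz way. Such a process converges to a mixture of attracting boundary measures with Doeblin points if and only if its trajectory almost surely has a cluster point in one of their basins. No tightness, Lyapunov function or uniform convergence is assumed. The reason is that exponentially fast extinction forces tightness. A counterexample shows that no slower rate does. We apply the results to Kolmogorov systems of any dimension and to the critical Rosenzweig--MacArthur model.
\end{abstract}

\section{Introduction}

Many Markov models have a closed invariant set $M_0$ on which something has died out: a species~\cite{HN18a}, or the turbulent modes of a fluid~\cite{CZH21}. The theory of stochastic persistence and extinction~\cite{Ben18,HN18a,FS24,NN26} uses averaged growth rates to decide whether the process $(X_t)_{t\ge0}$ approaches $M_0$. Its conclusions concern trajectories. Typically, $d(X_t,M_0)$ decays exponentially and the occupation measure $\Pi_t=\frac1t\int_0^t\delta_{X_s}ds$ converges to an ergodic measure $\mu$ on $M_0$. These statements do not describe the law of $X_t$ at a given large time.

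Benaïm, Hahn and Tough~\cite[Thm.~2]{BHT26}, extending an argument for food chains~\cite{HN18b}, gave a general criterion for this law to converge. Besides almost sure extinction, they require compact sets that contain the process with high probability at all times of a skeleton, and on which the boundary dynamics converge uniformly. The process must therefore be kept away both from infinity and from the other invariant measures on $M_0$. They achieve this with a geometric Lyapunov function, which has to be constructed for each model. \\

We show that these requirements can be dropped when the process depends on its initial state in a Lipschitz way, with a $\mu$-integrable rate. Suppose that the support of $\mu$ contains a Doeblin point of the boundary dynamics. On the event that $X_t$ approaches $M_0$ exponentially fast and has \emph{one} cluster point in the basin of $\mu$, its law converges to $\mu$. If the growth rates transverse to $M_0$ have negative $\mu$-averages, the cluster point also implies exponential extinction. Its existence is then necessary and sufficient, and nothing is assumed about the other invariant measures or about the behaviour at infinity. Neither the exponential rate nor the integrability condition can be removed. We also give a version without Doeblin points and, for general Feller processes, an exact criterion that contains~\cite[Thm.~2]{BHT26}.

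As in~\cite{BHT26}, we compare $X$ with a copy restarted from a nearby point of $M_0$. Comparisons of this kind also underlie asymptotic pseudotrajectories~\cite{BBC17} and adaptive Monte Carlo methods, where the containment condition~\cite{RR07} plays the part of tightness. In our setting, a copy restarted at time $t$ stays close to $X$ for a time proportional to $t$. The copy regenerates early in this period and then behaves ergodically, which forces the next copy to regenerate in turn. Positive recurrence alone makes the failure probabilities summable over geometric scales. The result is an asymptotic counterpart of the limit theory for non-evanescent processes~\cite{MT93}. \\

Section~\ref{sec:main} states the results and Section~\ref{sec:counter} gives the counterexample. Applications follow in Section~\ref{sec:app}, and the theorems are proved in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:main}

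Let $(X_t)_{t\ge0}$ be a Markov process on a complete separable metric space $(M,d)$, with semigroup $(P_t)$. We write $\PP_x$ for its law started from $x$ and $(\mathcal F_t)$ for the right-continuous canonical filtration. Events belong to the completion of $\mathcal F_\infty$, and balls $B(x,r)$ are open. A \emph{test function} is a $1$-Lipschitz $f:M\to[-1,1]$. The Fortet--Mourier distance $\dFM(\mu,\nu)$ is the supremum of $\mu(f)-\nu(f)$ over test functions. The following assumption is in force throughout. It implies the strong Markov property.

\begin{Asm}\label{asm:feller}
The paths are càdlàg, and $(t,x)\mapsto P_tf(x)$ is continuous for all $f\in C_b(M)$.
\end{Asm}

\begin{Def}
Given $x\in M$ and an event $\cA$, we say that \emph{$X_t$ converges in distribution to $\mu$ on $\cA$} if $\EE_x[f(X_t)1_\cA]\to\PP_x(\cA)\mu(f)$ for all test functions $f$, or equivalently for all $f\in C_b(M)$.
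\end{Def}

If this holds for countably many pairs $(\cA_i,\mu^i)$ and the $\cA_i$ form a partition up to null sets, then $X_t$ converges in distribution to $\sum_i\PP_x(\cA_i)\mu^i$. We begin with what can be said under the Feller property alone.

\begin{Thm}\label{thm:feller}
Fix $x\in M$, $T>0$, $\mu\in\mathcal P(M)$ and an event $\cA$. Consider the condition
\begin{itemize}
\item[\textup{(U)}] For every $\epsilon>0$ there is a compact set $K$ such that $\sup_{y\in K}\dFM(\delta_yP_t,\mu)\to0$ and
\[
\limsup_{k\to\infty}\PP_x\big(\cA\cap\{d(X_{kT},K)\ge r\}\big)\le\epsilon\quad\text{for all }r>0.
\]
\end{itemize}
If \textup{(U)} holds, then $X_t$ converges in distribution to $\mu$ on $\cA$. The converse is true whenever $\delta_yP_t\to\mu$ for $\mu$-almost every $y$.
\end{Thm}

\begin{Rem}
Theorem~2 of~\cite{BHT26} assumes compact sets $K_\epsilon$ with $\inf_{k\ge1}\PP_x(X_{kT}\in K_\epsilon)\ge1-\epsilon$, and finitely many closed sets $M_0^i$ whose traces on each $K_\epsilon$ are disjoint. It also assumes uniform convergence to $\mu^i$ on $K_\epsilon\cap M_0^i$, and that the probabilities of the events $\cA_i=\{d(X_t,M_0^i)\to0\}$ add up to one. These events are almost surely disjoint~\cite[Rem.~1]{BHT26}. Condition \textup{(U)} holds on $\cA_i$ with $K=K_\epsilon\cap M_0^i$, because the compact set $K_\epsilon\cap\{d(\cdot,K)\ge r\}$ is at positive distance from $M_0^i$. Thus Theorem~\ref{thm:feller}, whose proof does not use path regularity, contains that result. It requires extinction only in probability.
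\end{Rem}

Condition (U) is still a tightness condition. To dispense with it, we use a Gronwall-type estimate, which holds for every non-explosive SDE with locally Lipschitz coefficients (Proposition~\ref{prop:sde}).

\begin{Asm}\label{asm:lip}
There is a continuous $\ell:M\to[1,\infty)$ such that, for all $x,y\in M$, some coupling $(X,Y)$ of $\PP_x$ and $\PP_y$ satisfies
\[
\PP\Big(\exists t\ge0:\ 1\wedge d(X_t,Y_t)>R\,d(x,y)\,e^{\int_0^t\ell(X_s)ds}\Big)\le\frac1R\quad\text{for all }R\ge1.
\]
We set $\ell^*(y)=\sup_{B(y,1)}\ell$, which is lower semicontinuous.
\end{Asm}

\begin{Def}\label{def:adm}
Let $M_0$ be closed and forward invariant, and let $\mu$ be an ergodic invariant distribution with $\mu(M_0)=1$. The pair $(M_0,\mu)$ is \emph{admissible} if
\begin{enumerate}[label=(\roman*)]
\item some $z\in\supp\mu$ is a Doeblin point for the process restricted to $M_0$: there are $a,t_*>0$ and $m\in\mathcal P(M)$ with $\delta_yP_{t_*}\ge am$ for all $y\in M_0$ close to $z$;
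\item $\mu(\ell^*)<\infty$.
\end{enumerate}
Its \emph{basin} is $M_\mu=\{y\in M_0:\PP_y(\Pi_t\to\mu)>0\}$.
\end{Def}

Condition (ii) is automatic when $M$ is compact. We check in Section~\ref{sec:proofs} that $M_\mu$ is the set of points of $M_0$ from which $z$ is accessible. The next definition is the usual sign condition on invasion rates, imposed on the single measure $\mu$.

\begin{Def}\label{def:att}
The pair $(M_0,\mu)$ is \emph{attracting} if there are finitely many continuous functions $u_j:M\to\mathbb R_+$ vanishing on $M_0$, with $d(\cdot,M_0)\le\max_ju_j$, such that under every $\PP_x$
\[
u_j(X_t)=u_j(x)\exp\Big(\int_0^t\lambda_j(X_s)ds+N^j_t\Big).
\]
Here $\lambda_j$ is continuous, $|\lambda_j|\le\ell$, $\mu(\lambda_j)<0$, and $N^j$ is a locally square-integrable martingale with $d\langle N^j\rangle_t\le\ell(X_t)dt$.
\end{Def}

Let $\omega(X)$ be the set of cluster points of $X_t$ as $t\to\infty$, and put
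\[
\cR=\{\omega(X)\cap M_\mu\neq\emptyset\},\qquad
\cE=\Big\{\limsup_{t\to\infty}\tfrac1t\log d(X_t,M_0)<0\Big\}.
\]
The set $\cR$ is analytic, so it is an event.

\begin{Thm}\label{thm:main}
Suppose that Assumption~\ref{asm:lip} holds and that $(M_0,\mu)$ is admissible. Let $x\in M$.
\begin{enumerate}[label=(\roman*)]
\item On $\cR\cap\cE$, one has $\Pi_t\to\mu$ almost surely, and $X_t$ converges in distribution to $\mu$.
\item If $(M_0,\mu)$ is attracting, then $\cR\subset\cE$ almost surely, and every weak limit point $\nu$ of $\delta_xP_t$ as $t\to\infty$ satisfies
\[
\nu(\,\cdot\cap M_\mu)=\PP_x(\cR)\,\mu.
\]
Moreover, $\PP_y(\cR)>0$ for all $y$ in a neighbourhood of $M_\mu$ in $M$.
\end{enumerate}
\end{Thm}

With several attracting measures, this gives a necessary and sufficient condition.

\begin{Thm}\label{thm:mix}
Suppose that Assumption~\ref{asm:lip} holds. Let $(M_0^i,\mu^i)$ be a finite or countable family of admissible attracting pairs with distinct $\mu^i$, and let $x\in M$. Then $X_t$ converges in distribution to a mixture of the $\mu^i$ if and only if it almost surely has a cluster point in $\bigcup_iM_{\mu^i}$. In that case the limit is
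\[
\sum_i\PP_x\big(\omega(X)\cap M_{\mu^i}\ne\emptyset\big)\,\mu^i.
\]
\end{Thm}

\begin{Rem}
\begin{enumerate}[label=(\roman*)]
\item The practical criterion~\cite[Thm.~3]{BHT26} also uses Doeblin points. In addition, it assumes a geometric Lyapunov function on an invariant set $M_{++}$, almost sure extinction, and that the $M_0^i$ are finite in number and disjoint inside $M_{++}$. In Theorem~\ref{thm:mix}, the cluster point replaces these assumptions. The boundary dynamics need only be positive recurrent.
\item In exchange, we use Assumption~\ref{asm:lip}, the integrability of $\ell^*$, and either negative invasion rates or exponential extinction. These do not appear in~\cite{BHT26}. Section~\ref{sec:counter} shows that they are needed once tightness is dropped.
\item The general extinction criteria of~\cite{HN18a,FS24,NN26} place conditions on all invariant measures on $M_0$. Theorem~\ref{thm:main}(ii) involves only $\mu$.
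\end{enumerate}
\end{Rem}

Without a Doeblin point, convergence of $\Pi_t$ can still be upgraded to convergence in distribution. Call $y$ \emph{tame} if $\delta_yP_t$ has a weak limit and $\limsup_t\frac1t\int_0^tP_s\ell^*(y)ds<\infty$.

\begin{Thm}\label{thm:tauber}
Suppose that Assumption~\ref{asm:lip} holds. Let $M_0$ be closed and $\mu\in\mathcal P(M_0)$, and suppose that the tame points of $\supp\mu$ form a non-meagre subset of $M_0$. Then, for every $x\in M$, $X_t$ converges in distribution to $\mu$ on $\cE\cap\{\Pi_t\to\mu\}$.
\end{Thm}

For example, suppose that $\ell$ is bounded, that $M_0=\supp\mu$, and that $\cE\cap\{\Pi_t\to\mu\}$ holds almost surely from every $x\notin M_0$. Then the process converges in distribution from every point of $M$ if and only if it does so from every point of $M_0$. No uniformity is required.

\section{A counterexample}\label{sec:counter}

One process, viewed in two metrics, shows that both the exponential rate and the integrability of $\ell^*$ are needed.

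Let $\phi:\mathbb R_+\to\mathbb R_+$ be any nondecreasing unbounded function with $\phi(t)=o(t)$. Put $\mathbb N=\{0,1,\dots\}$, $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$, $v_j=e^{-\phi(2j)}$ and $v_\infty=0$. For $k\ge2$, choose positive multiples $T_k$ of $8^k$ and set
\[
s_k=8^{-k}T_k,\qquad w_k=2^{-k}T_k,\qquad W_k=[T_k-2w_k,\,T_k-w_k).
\]
Since $\phi(t)=o(t)$, we can arrange that $s_{k+1}\ge T_k$ and $2^{-s_k}\le v_{T_k}$. Let $p$ be the distribution on $\mathbb N$ with $p(s_k)=2^{-k}/s_k$ and the remaining mass at $0$. Its mean is $1/2$.

\begin{Def}[Counterexample]
The state is $(n,j)\in\overline{\mathbb N}^2$. At each jump of a rate-one Poisson process $J$, it moves to $(n^+,j+1)$, where $\infty\pm1=\infty$ and
\[
n^+=\begin{cases}\text{an independent sample from }p&\text{if }n=0,\\
3w_k&\text{if }n=s_k\text{ and }j\in W_k,\\ n-1&\text{otherwise.}\end{cases}
\]
\end{Def}

Let $M_0=\{j=\infty\}$. On $\mathbb N\times\{\infty\}$ the process is irreducible and positive recurrent, with invariant distribution $\mu(n,\infty)=\frac23p([n,\infty))>0$. Consider the metrics
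\[
d_1=|2^{-n}-2^{-n'}|+1_{\{j\ne j'\}}\max(v_j,v_{j'}),\qquad
d_2=1_{\{n\ne n'\}}+|2^{-j}-2^{-j'}|.
\]

\begin{Prop}\label{prop:counter}
Start the process from $(0,0)$. In both settings below, Assumptions~\ref{asm:feller} and~\ref{asm:lip} hold and $\Pi_t\to\mu$ almost surely, so that $\cR$ has probability one. Yet $X_t$ does not converge in distribution.
\begin{enumerate}[label=(\roman*)]
\item On the compact space $(\overline{\mathbb N}^2,d_1)$, the pair $(M_0,\mu)$ is admissible and every point of $M_0=\supp\mu$ is tame. Almost surely, $d_1(X_t,M_0)\le e^{-\phi(t)}$ for all large $t$.
\item On $(\mathbb N\times\overline{\mathbb N},d_2)$, the pair is attracting and $\cE$ has probability one. It meets all the requirements of admissibility except $\mu(\ell^*)<\infty$.
\end{enumerate}
\end{Prop}

\begin{proof}
Couple two copies by giving them the same $J$ and the same sample at each jump.

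For $d_1$, a jump does not increase the second term. If $n<n'$, the first term is at least $2^{-n-1}$ before the jump and at most $2^{-n+1}$ after it. If $n=n'$, it stays zero unless $n=s_k$ and exactly one of $j,j'$ lies in $W_k$. In that case it becomes at most $2^{1-s_k}\le2\max(v_j,v_{j'})$. So each jump multiplies $d_1$ by at most $4$. Since $4^{J_t}e^{-3t}$ is a martingale, the maximal inequality gives Assumption~\ref{asm:lip} with $\ell=3$.

A jump can increase $d_2$ only when $n=n'=s_k$ and exactly one of $j,j'$ lies in $W_k$. Then $d_2\ge2^{-T_k}$, and the increase is at most $1$. Put $\ell(s_k,j)=2^{T_k}$, and $\ell=1$ elsewhere. A jump at time $s$ multiplies $d_2$ by at most $1+\ell(X_{s-})$. The product of these factors up to time $t$, multiplied by $e^{-\int_0^t\ell(X_s)ds}$, is a nonnegative local martingale. Assumption~\ref{asm:lip} follows again.

In both cases the jump kernel $Q$ preserves $C_b$, so $P_t=e^{t(Q-I)}$ satisfies Assumption~\ref{asm:feller}. The point $(0,\infty)$ is isolated in $M_0$ and hence a Doeblin point. In (i), tameness follows from positive recurrence and from the fact that $(\infty,\infty)$ is absorbing. Also $d_1(X_t,M_0)=e^{-\phi(2J_t)}$ and $J_t/t\to1$. In (ii), take $u=2^{-j}=d_2(\cdot,M_0)$ and $\lambda=-\log2$.

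Let $n_j$ be the first coordinate after $j$ jumps. The sequence $(n_j)$ is obtained from a trajectory of the boundary jump chain by inserting, for each $k$, at most one block $3w_k,3w_k-1,\dots,s_k$. This block lies between the indices $T_k/2$ and $2T_k$. The inserted indices have density zero, so each $n\in\mathbb N$ is visited with frequency $\mu(n,\infty)$. The holding times are i.i.d.\ and independent of $(n_j)$, so $\Pi_t\to\mu$ almost surely.

We now show that the $k$th block is inserted with probability tending to one. The probability that a sample larger than $s_k$ is drawn before index $T_k$ is at most $T_k\sum_{l>k}p(s_l)\le2^{-k}$. If no such sample is drawn, then $n_j\le s_k$ at the start of $W_k$. Either the block is then inserted at once, or the chain reaches $0$ within $s_k$ steps. From there, consider the excursions prescribed by the samples, up to and including the first sample equal to $s_k$. By Wald's identity, their total length has mean $3/(2p(s_k))=\frac322^{-k}w_k$. It is therefore at most $w_k/2$ with probability at least $1-3\cdot2^{-k}$. As $s_k<w_k/2$, the block is then inserted.

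When the block is inserted, $n_j\ge w_k/2$ for all $j$ with $|j-T_k|\le w_k/2$. By Chebyshev's inequality, $\PP(|J_{T_k}-T_k|>w_k/2)\le4^{k+1}/T_k\to0$. Hence the probability that $X_t$ lies in the open and closed set $\{n=0\}$ tends to $0$ along $t=T_k$. Its Cesàro averages tend to $2/3$, so it has no limit.
\end{proof}

\section{Applications}\label{sec:app}

We first verify the standing assumptions for diffusions. Let $M\subset\mathbb R^n$ be closed. Consider $dX_t=b(X_t)dt+\sigma(X_t)dB_t$ with locally Lipschitz coefficients, and suppose that solutions exist for all times and stay in $M$. Let
\[
\kappa_r(y)=1+\Lip(b)+\Lip(\sigma)^2,
\]
where the Lipschitz constants are taken on $B(y,r)\cap M$ and $\sigma$ carries the Hilbert--Schmidt norm.

\begin{Prop}\label{prop:sde}
Assumptions~\ref{asm:feller} and~\ref{asm:lip} hold with $\ell=\int_1^2\kappa_r\,dr$, and $\ell^*\le\kappa_3$.
\end{Prop}

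\begin{proof}
The inequality $\kappa_r(y')\le\kappa_{r+|y-y'|}(y)$ shows that $\ell$ is continuous and that $\ell^*\le\kappa_3$. Assumption~\ref{asm:lip} is trivial if $|x-y|\ge1$. Otherwise, drive $X$ and $Y$ by the same Brownian motion, and let $\tau$ be the first time that $|X-Y|=1$. Since $\ell\ge\kappa_1$, Itô's formula shows that
\[
|X_{t\wedge\tau}-Y_{t\wedge\tau}|^2\exp\Big(-2\int_0^{t\wedge\tau}\ell(X_s)ds\Big)
\]
is a nonnegative supermartingale. It dominates $(1\wedge|X_t-Y_t|)^2e^{-2\int_0^t\ell(X_s)ds}$, so the maximal inequality gives Assumption~\ref{asm:lip}. Together with the continuity of paths, this implies Assumption~\ref{asm:feller}.
\end{proof}

\subsection{Kolmogorov systems in any dimension}

On $M=\mathbb R_+^n$, consider
\begin{equation}\label{eq:kol}
dx_i=x_if_i(x)\,dt+x_i\,g_i(x)\cdot dB_t\qquad(i=1,\dots,n).
\end{equation}
We assume that $f_i:M\to\mathbb R$ and $g_i:M\to\mathbb R^n$ are locally Lipschitz, that $(g_i\cdot g_j)_{ij}$ is everywhere positive definite, and that solutions do not explode. Put $\lambda_j=f_j-|g_j|^2/2$. We add to $\kappa_r(y)$ the supremum of $\sum_j(|f_j|+|g_j|^2)$ over $B(y,r)\cap M$, which does not affect the proof of Proposition~\ref{prop:sde}.

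Each open face $F_I=\{x\in M:x_i>0\iff i\in I\}$ is invariant. By ellipticity it carries at most one invariant distribution $\mu_I$, which is then ergodic. Call $\mu_I$ a \emph{sink} if $\mu_I(\kappa_3)<\infty$ and $\mu_I(\lambda_j)<0$ for all $j\notin I$. Let $\cR_I=\{\omega(X)\cap F_I\ne\emptyset\}$ and $p_I(x)=\PP_x(\cR_I)$.

The behaviour of trajectories near measures with negative invasion rates is studied in~\cite{HN18a,HNS22} and, for a class of Lotka--Volterra systems, in~\cite{RO26}. In particular, Hening and Nguyen define a set $\mathcal M^1$ of boundary measures $\mu_I$ with $\mu_I(\lambda_j)<0$ for all $j\notin I$. If $\mathcal M^1\neq\emptyset$ and their Assumptions 1.1, 1.4 and 1.5 hold, then $\Pi_t$ converges almost surely to a random element of $\mathcal M^1$~\cite[Thm.~1.3]{HN18a}. Convergence in distribution is proved in~\cite{BHT26} for $n=2$.

\begin{Prop}\label{prop:kol}
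Let $x\in(0,\infty)^n$.
\begin{enumerate}[label=(\roman*)]
\item For every sink $\mu_I$, one has $p_I(x)>0$, and $X_t$ converges in distribution to $\mu_I$ on $\cR_I$. Every limit point of $\delta_xP_t$ coincides with $p_I(x)\mu_I$ on $F_I$.
\item $X_t$ converges in distribution to a mixture of sinks if and only if their weights $p_I(x)$ add up to one. The limit is then $\sum_Ip_I(x)\mu_I$, the sum running over the sinks.
\item The condition in (ii) holds under the hypotheses of~\cite[Thm.~1.3]{HN18a} if the measures in $\mathcal M^1$ integrate $\kappa_3$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\mu_I$ be a sink and $M_0=\overline{F_I}$. If $I\neq\emptyset$, the diffusion on $F_I$ killed outside a smooth relatively compact domain has a continuous positive density~\cite{Fri64}. Hence every point of $F_I$ is a Doeblin point for the process on $M_0$ and is accessible from all of $F_I$. This is trivial if $I=\emptyset$. Since $M_0\setminus F_I$ is invariant, $(M_0,\mu_I)$ is admissible with basin $F_I$. By Itô's formula it is attracting, with $u_j=\sqrt n\,x_j$ for $j\notin I$ (an empty maximum being $0$). The process started from $x$ reaches every nonempty open set with positive probability. So (i) and (ii) follow from Theorems~\ref{thm:main} and~\ref{thm:mix}. For (iii), note that $\{\Pi_t\to\mu_I\}\subset\cR_I$.
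\end{proof}

Part (i) needs no information on the other faces. It applies, for instance, when a sink coexists with an attracting heteroclinic cycle. For Lotka--Volterra systems, where $f(x)=\alpha+Ax$ and the $g_i$ are constant, a finite mean suffices for integrating $\kappa_3$. Under Assumption 1.1 of~\cite{HN18a}, invariant distributions integrate $\sum_i|f_i|$ by~\cite[Lem.~3.3]{HN18a}. The integrability condition in (iii) is thus automatic if $Ax\neq0$ for all nonzero $x\in\mathbb R_+^n$.

\subsection{The critical Rosenzweig--MacArthur model}

On $M=\mathbb R_+^2$, consider
\[
dx_1=x_1\Big(1-\frac{x_1}\kappa-\frac{x_2}{1+x_1}\Big)dt+\epsilon x_1dB_t,\qquad
dx_2=x_2\Big(\frac{x_1}{1+x_1}-\alpha\Big)dt,
\]
with constants $\kappa,\alpha>0$ and $0<\epsilon<\sqrt2$. Let $\mu_0$ be the invariant distribution on $(0,\infty)\times\{0\}$, and let $\Lambda=\int\frac{x_1}{1+x_1}d\mu_0-\alpha$. Started in $M_+=(0,\infty)^2$, the law of $X_t$ converges to a distribution on $M_+$ if $\Lambda>0$~\cite{BCS25}, and to $\mu_0$ if $\Lambda<0$~\cite{BHT26}. Theorem~\ref{thm:feller} does not require almost sure extinction, and it settles the remaining case.

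\begin{Prop}
If $\Lambda=0$ and $x\in M_+$, then $X_t$ converges in distribution to $\mu_0$.
\end{Prop}

\begin{proof}
By~\cite[Prop.~3.4]{NS20}, the time average of $x_2$ tends to $0$ almost surely from every point of $M_+$. So $M_+$ carries no invariant distribution. The noise field and its bracket with the drift span $\mathbb R^2$ on $M_+$, since $x_1/(1+x_1)$ has nonzero derivative. By Hörmander's theorem, the process on $M_+$ has continuous transition densities.

Pichór and Rudnicki~\cite{PR16} proved the following: if a stochastic semigroup has no invariant density, and every point has a neighbourhood on which the transition densities at some time are bounded below by a common nonzero nonnegative function, then the mass of every compact set tends to zero. Applying this to the density of $X_1$ gives $\PP_x(X_t\in C)\to0$ for every compact $C\subset M_+$.

Whatever the sign of $\Lambda$, Lemma~1 and the proof of Theorem~3 in~\cite{BHT26} provide compact sets $K_\delta\subset\{x_1>0\}$ with $\inf_{k\ge1}\PP_x(X_k\in K_\delta)\ge1-\delta$, such that $\delta_yP_t\to\mu_0$ uniformly on $K=K_\delta\cap\{x_2=0\}$. The set $K_\delta\cap\{d(\cdot,K)\ge r\}$ is a compact subset of $M_+$. Hence (U) holds with $\cA$ the sure event.
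\end{proof}

\section{Proofs}\label{sec:proofs}

We use four lemmas, which are proved at the end of the section.

\begin{Lem}\label{lem:cond}
Let $\cA$ be an event and $\theta>0$. For large $t$, let $\sigma_t\ge\theta t$ be a bounded stopping time and $\xi_t$ a random variable with $|\xi_t|\le2$. Then
\[
\EE_x[\xi_t1_\cA]-\EE_x\big[\EE_x(\xi_t\mid\mathcal F_{\sigma_t})1_\cA\big]\to0.
\]
\end{Lem}

\begin{Lem}\label{lem:shadow}
Suppose that Assumption~\ref{asm:lip} holds, $\gamma>0$ and $d(x,y)\le e^{-4\gamma}$. There is a coupling $(X,Y)$ of $\PP_x$ and $\PP_y$ such that, with probability at least $1-e^{-\gamma}$, for all $0\le u\le v$,
\[
\int_0^u\ell(X_s)ds+\int_u^v\ell^*(Y_s)ds\le\gamma\quad\Longrightarrow\quad\sup_{t\le v}d(X_t,Y_t)\le e^{-2\gamma}.
\]
\end{Lem}

The other two lemmas concern an admissible pair $(M_0,\mu)$. After rescaling time and multiplying $\ell$ by a constant, we may take $t_*=1$. Fix $r_0>0$ such that, with $O=B(z,2r_0)$, one has $\delta_yP_1\ge am$ for all $y\in\overline O\cap M_0$. Then $\mu=\mu P_1\ge a\mu(O)m$, so $m\ll\mu$. By Birkhoff's theorem, the shift-invariant event
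\[
\cC=\{\Pi_t\to\mu\text{ and }\Pi_t(\ell)\to\mu(\ell)\}
\]
has probability one under $\PP_\mu$ and $\PP_m$. If $y\in M_\mu$, then $z\in\supp\mu$ is accessible from $y$, so $P_t(y,O)>0$ for some $t$. Conversely, if $y\in M_0$ and $P_t(y,O)>0$, then $\PP_y(\cC)\ge aP_t(y,O)>0$. Thus $M_\mu$ is open in $M_0$, contains $z$ and has full $\mu$-measure, and $\PP_y(\cC)>0$ on $M_\mu$.

\begin{Lem}\label{lem:regen}
Let $y\in M_0$ and let $Y$ have law $\PP_y$. On an extension of the probability space, there is a random time $\zeta\in[1,\infty]$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Conditionally on $\zeta$, on $\{\zeta<\infty\}$, the process $(Y_{\zeta+t})_{t\ge0}$ has law $\PP_m$.
\item $\PP\big(\zeta>t,\ \int_0^t1_O(Y_s)ds\ge n\big)\le(1-a)^n$ for all $t>0$ and integers $n\ge1$.
\end{enumerate}
\end{Lem}

\begin{Lem}\label{lem:erg}
One has $\dFM(mP_t,\mu)\to0$. Moreover, for $g\in L^1(\mu)$, $\eta>0$ and $q>1$,
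\[
\sum_{k\ge0}\PP_m\Big(\sup_{t\le q^k}\Big|\int_0^t\big(g(X_s)-\mu(g)\big)ds\Big|>\eta q^k\Big)<\infty.
\]
\end{Lem}

We write $\cE_{c,n}=\{d(X_t,M_0)<e^{-ct}\text{ for all }t\ge n\}$. The events $\cE_{1/n,n}$ increase to $\cE$.

\begin{proof}[Proof of Theorem~\ref{thm:feller}]
Assume (U). Fix a test function $f$ and $\epsilon>0$, and take the corresponding $K$. Choose $S$ such that $|P_sf-\mu(f)|\le\epsilon$ on $K$ for all $s\ge S$. By Assumption~\ref{asm:feller} and compactness, there is $r>0$ such that $|P_sf(y)-\mu(f)|\le2\epsilon$ whenever $d(y,K)<r$ and $s\in[S,S+T]$. Let $\sigma_t$ be the multiple of $T$ with $t-\sigma_t\in[S,S+T)$. Lemma~\ref{lem:cond} and the Markov property give
\[
\limsup_{t\to\infty}\big|\EE_x[(f(X_t)-\mu(f))1_\cA]\big|\le2\epsilon+2\limsup_{k\to\infty}\PP_x\big(\cA\cap\{d(X_{kT},K)\ge r\}\big)\le4\epsilon.
\]

For the converse, apply Egorov's theorem to the functions $y\mapsto\sup_{t\ge n}\dFM(\delta_yP_t,\mu)$. By inner regularity, they tend to $0$ uniformly on a compact set $K$ with $\mu(K)\ge1-\epsilon$. The portmanteau theorem, applied to the closed set $\{d(\cdot,K)\ge r\}$, gives (U).
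\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $c>0$ and put $L=\mu(\ell^*)+1$. Choose $q\in(1,5/4]$ such that
\begin{equation}\label{eq:q}
L(q^3-1)\le c/4.
\end{equation}
Set $t_k=q^k$, $I_k=[t_k,t_{k+1}]$ and $\Delta_k=(q-1)t_k$. Let $\varphi:M\to[0,1]$ be continuous, equal to $1$ at $z$ and zero outside $B(z,r_0)$. Then $\beta=\mu(\varphi)>0$. For $\eta>0$ and a continuous $h$ with $|h|\le\ell$, define
\begin{gather*}
G_k(h,\eta)=\Big\{\max_{t\in I_k}\int_{t_k}^t\big(h(X_s)-\mu(h)\big)ds<\eta\Delta_k\Big\},\\
G_k=G_k(\ell,1)\cap G_k(-\varphi,\beta/2),\qquad D_k=\{d(X_{t_k},M_0)<e^{-ct_k}\}.
\end{gather*}
On $G_k$ one has
\begin{equation}\label{eq:Gk}
\int_{I_k}\ell(X_s)ds\le L\Delta_k,\qquad\int_{I_k}\varphi(X_s)ds\ge\beta\Delta_k/2.
\end{equation}
On $\cC$, the event $G_k$ holds for all large $k$, because $\Delta_k$ is proportional to $t_{k+1}$. The proof rests on four claims. The first says that good behaviour in one window passes to the next.

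\begin{Clm}\label{clm:prop}
For every $h$ and $\eta$ as above, there is a summable sequence $(\epsilon_k)$ such that
\[
\PP_x\big((D_k\cap G_k)\setminus G_{k+1}(h,\eta)\big)\le\epsilon_k\quad\text{for all }x\in M.
\]
\end{Clm}

\begin{proof}[Proof of Claim~\ref{clm:prop}]
Let $h^r(y)=\sup_{B(y,r)}h$. For $r\le1$ one has $|h^r|\le\ell^*$, and $h^r\downarrow h$ as $r\to0$. Fix $0<r\le1\wedge r_0$ with $\mu(h^r)\le\mu(h)+\eta/2$. Put $\gamma=ct_k/4$. It suffices to consider $k$ so large that $e^{-2\gamma}<r$ and $\beta\Delta_k\ge2$.

By the Markov property, we may start $X$ at time $t_k$ from a point $x'$ with $d(x',M_0)<e^{-4\gamma}$. Pick $y\in M_0$ with $d(x',y)<e^{-4\gamma}$. Let $(X,Y)$ be the coupling of Lemma~\ref{lem:shadow} and $\zeta$ the time of Lemma~\ref{lem:regen} for $Y$, with the time origin moved to $t_k$. Consider three exceptional events:
\begin{enumerate}[label=(\alph*)]
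\item the conclusion of Lemma~\ref{lem:shadow} fails;
\item $Y$ spends at least $\beta\Delta_k/2$ time units of $I_k$ in $O$, but $\zeta>t_{k+1}$;
\item $\zeta\le t_{k+1}$ and, for $g=\ell^*$ or $g=h^r$,
\[
\sup_{0\le t\le t_{k+3}}\Big|\int_\zeta^{\zeta+t}\big(g(Y_s)-\mu(g)\big)ds\Big|>\tfrac15(1\wedge\eta)\Delta_k.
\]
\end{enumerate}
The first two have probabilities at most $e^{-\gamma}$ and $(1-a)^{\lfloor\beta\Delta_k/2\rfloor}$. By Lemma~\ref{lem:regen}(i), the probability of the third is at most that of the corresponding event under $\PP_m$, which is summable in $k$ by Lemma~\ref{lem:erg}. The sum $\epsilon_k$ of these bounds is summable and does not depend on $x'$.

Suppose that $G_k$ holds and that no exceptional event occurs. By~\eqref{eq:q} and~\eqref{eq:Gk}, $\int_{I_k}\ell(X_s)ds\le\gamma$. Hence $d(X_s,Y_s)<r$ on $I_k$, and $Y_s\in O$ whenever $s\in I_k$ and $\varphi(X_s)>0$. By~\eqref{eq:Gk} and the exclusion of (b), we get $\zeta\le t_{k+1}$. The exclusion of (c) then gives, for $g\in\{\ell^*,h^r\}$,
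\begin{equation}\label{eq:Y}
\Big|\int_{t_{k+1}}^t\big(g(Y_s)-\mu(g)\big)ds\Big|\le\tfrac25(1\wedge\eta)\Delta_k\qquad(t_{k+1}\le t\le t_{k+3}).
\end{equation}
Taking $g=\ell^*$, we obtain
\[
\int_{t_k}^{t_{k+1}}\ell(X_s)ds+\int_{t_{k+1}}^{t_{k+3}}\ell^*(Y_s)ds\le L(t_{k+3}-t_k)\le\gamma.
\]
We have thus shown that
\begin{equation}\label{eq:close}
\zeta\le t_{k+1}\qquad\text{and}\qquad\sup_{t_k\le t\le t_{k+3}}d(X_t,Y_t)\le e^{-2\gamma}<r.
\end{equation}
In particular, $h(X_s)\le h^r(Y_s)$ on $I_{k+1}$. By~\eqref{eq:Y} with $g=h^r$, for $t\in I_{k+1}$,
\[
\int_{t_{k+1}}^t\big(h(X_s)-\mu(h)\big)ds\le\tfrac12\eta\Delta_{k+1}+\tfrac25\eta\Delta_k<\eta\Delta_{k+1}.\qedhere
\]
\end{proof}

\begin{Clm}\label{clm:law}
There are constants $\epsilon_k'\to0$ such that, for every test function $f$ and $t\in I_{k+2}$,
\[
\big|\EE_x[f(X_t)\mid\mathcal F_{t_k}]-\mu(f)\big|\le4\,\PP_x(G_k^c\mid\mathcal F_{t_k})+\epsilon'_k\quad\text{on }D_k.
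\]
\end{Clm}

\begin{proof}[Proof of Claim~\ref{clm:law}]
Use the same coupling, with $h=0$ and $\eta=1$. Property~\eqref{eq:close} fails with probability at most $\pi=\PP_x(G_k^c\mid\mathcal F_{t_k})+\epsilon_k$. Hence $|\EE f(X_t)-\EE f(Y_t)|\le2\pi+e^{-2\gamma}$. By Lemma~\ref{lem:regen}(i),
\[
|\EE f(Y_t)-\mu(f)|\le2\pi+\sup_{s\ge\Delta_{k+1}}\dFM(mP_s,\mu).
\]
The supremum tends to $0$ by Lemma~\ref{lem:erg}.
\end{proof}

\begin{Clm}\label{clm:start}
Let $w\in M_\mu$ and $p_w=\PP_w(\cC)>0$. For every sufficiently large $k$, there is an open neighbourhood $U$ of $w$ in $M$ such that $\PP_y(G_k)>3p_w/4$ for all $y\in U$.
\end{Clm}

\begin{proof}[Proof of Claim~\ref{clm:start}]
For large $k$ one has $\PP_w(G_k)>3p_w/4$. Fix such a $k$. Apply Assumption~\ref{asm:lip} with $X$ started from $w$, $Y$ started from $y$, and $R=d(w,y)^{-1/2}$. As $y\to w$, it shows that $\sup_{t\le t_{k+1}}d(X_t,Y_t)\to0$ in probability. The law of $X$ is fixed, and its paths have relatively compact range on $[0,t_{k+1}]$. Hence $\sup_{t\le t_{k+1}}|h(X_t)-h(Y_t)|\to0$ in probability for every continuous $h$. Since $G_k$ is defined by strict inequalities, $\liminf_{y\to w}\PP_y(G_k)\ge\PP_w(G_k)$.
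\end{proof}

\begin{Clm}\label{clm:01}
Let $\mathcal B$ be an event and $n\ge0$. Suppose that for every $w\in M_\mu$ there are an open $U\ni w$ and $p>0$ such that $\PP_x(\mathcal B\mid\mathcal F_t)\le1-p$ on $\{X_t\in U\}$ for all $t\ge n$. Then $\PP_x(\mathcal B\cap\cR)=0$.
\end{Clm}

\begin{proof}[Proof of Claim~\ref{clm:01}]
Countably many of the sets $U$ cover $M_\mu$. On $\cR$, by right-continuity, one of them is visited at arbitrarily large rational times. But Lévy's zero--one law gives $\PP_x(\mathcal B\mid\mathcal F_t)\to1$ almost surely on $\mathcal B$, along rational $t$.
\end{proof}

We record one consequence of Claim~\ref{clm:prop}. Let $h$ range over $\pm\ell$ and $\pm f$, with $f$ in a countable convergence-determining family of test functions, and let $\eta$ range over the positive rationals. Suppose that $D_k\cap G_k$ holds for all large $k$. By the Borel--Cantelli lemma, almost surely so does each $G_k(h,\eta)$. Summing over the windows gives $\limsup_t\Pi_t(h)\le\mu(h)+q\eta$. Therefore, from every initial state,
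\begin{equation}\label{eq:C}
\{D_k\cap G_k\text{ holds for all large }k\}\subset\cC\quad\text{almost surely}.
\end{equation}

\emph{Proof of (i).} It suffices to work on $\cE_{c,n}$ for fixed $c$ and $n$. By Claim~\ref{clm:prop}, $\PP_y((D_k\cap G_k)\setminus G_{k+1})\le\delta_k$ for all $y$, with $(\delta_k)$ summable. Given $w\in M_\mu$, take $k$ and $U$ as in Claim~\ref{clm:start}, with $\sum_{l\ge k}\delta_l<p_w/4$. On $\cE_{c,0}$ all the $D_l$ hold. So~\eqref{eq:C} gives, for $y\in U$,
\[
\PP_y(\cE_{c,0}\setminus\cC)\le\PP_y(G_k^c)+\sum_{l\ge k}\delta_l\le1-p_w/2.
\]
If a path belongs to $\mathcal B=\cE_{c,n}\setminus\cC$, its shift by any $t\ge n$ belongs to $\cE_{c,0}\setminus\cC$. The Markov property and Claim~\ref{clm:01} thus show that $\cR\cap\cE_{c,n}\subset\cC$ almost surely. Conversely $\cC\subset\cR$, since $z$ is a cluster point on $\cC$.

So $\cR\cap\cE_{c,n}$ agrees almost surely with $\cA=\cC\cap\cE_{c,n}$. On $\cA$, the events $D_k$ and $G_k$ hold for all large $k$. Given $t$, choose $k$ with $t\in I_{k+2}$ and put $\sigma_t=t_k\ge q^{-3}t$. Lemma~\ref{lem:cond} with $\xi_t=1_{G_k^c}$ gives $\EE_x[\PP_x(G_k^c\mid\mathcal F_{t_k})1_\cA]\to0$. Claim~\ref{clm:law} and Lemma~\ref{lem:cond} with $\xi_t=f(X_t)-\mu(f)$ now give $\EE_x[(f(X_t)-\mu(f))1_\cA]\to0$.

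\emph{Proof of (ii).} Choose $c>0$ with $\mu(\lambda_j)\le-3c$ for all $j$, and set
\begin{gather*}
D_k'=\{\max_ju_j(X_{t_k})<e^{-ct_k}\}\subset D_k,\\
G_k'=G_k\cap\bigcap_j\Big(G_k(\lambda_j,c)\cap\big\{\sup_{t\in I_k}(N^j_t-N^j_{t_k})\le c\Delta_k\big\}\Big).
\end{gather*}
On $G_k'$ one has $u_j(X_t)\le u_j(X_{t_k})e^{-3c(t-t_k)+2c\Delta_k}$ for $t\in I_k$. Since $q\le5/4$,
\begin{equation}\label{eq:depth}
D_k'\cap G_k'\subset D_{k+1}'\cap\big\{\sup_{t\in I_k}d(X_t,M_0)\le e^{-ct_k/2}\big\}.
\end{equation}
On $G_k$, the bracket $\langle N^j\rangle$ increases by at most $L\Delta_k$ over $I_k$. Stopping when this bound is exceeded and using the maximal inequality, we get
\[
\PP_y\Big(G_k\cap\big\{\sup_{t\in I_k}(N^j_t-N^j_{t_k})>c\Delta_k\big\}\Big)\le\frac L{c^2\Delta_k}.
\]
Together with Claim~\ref{clm:prop}, this yields a summable $(\delta'_k)$ such that
\begin{equation}\label{eq:step}
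\PP_y\big((D_k\cap G_k)\setminus G_{k+1}'\big)\le\delta_k'\quad\text{for all }y\in M.
\end{equation}

Given $w\in M_\mu$, take $k$ and $U$ as in Claim~\ref{clm:start}, with $\sum_{l\ge k}\delta'_l<p_w/4$. The events $D_k'$ and $D_{k+1}'$ have probability one under $\PP_w$. By the Feller property, we can shrink $U$ so that $\PP_y(G_k\cap D_k'\cap D_{k+1}')>p_w/2$ for $y\in U$. On this event, and outside the events in~\eqref{eq:step} of index at least $k$, induction using~\eqref{eq:depth} shows that $D_l'\cap G_l'$ holds for all $l>k$. By~\eqref{eq:C} and~\eqref{eq:depth},
\[
\PP_y(\cE\cap\cC)\ge p_w/4\quad\text{for all }y\in U.
\]
In particular, $\PP_y(\cR)>0$ on $U$. Claim~\ref{clm:01}, applied to the shift-invariant event $\cE^c$, gives $\cR\subset\cE$ almost surely.

Finally, let $\nu$ be a limit point of $\delta_xP_t$. For compact $K$ and $r>0$,
\[
\nu(K)\le\limsup_{t\to\infty}\PP_x(d(X_t,K)<r)\le\PP_x\big(\liminf_{t\to\infty}d(X_t,K)\le r\big).
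\]
Letting $r\to0$ and using inner regularity, we find that
\begin{equation}\label{eq:cluster}
\nu(E)\le\PP_x(\omega(X)\cap E\ne\emptyset)\quad\text{for every Borel set }E.
\end{equation}
Thus $\nu(M_\mu)\le\PP_x(\cR)$. By (i), $\nu\ge\PP_x(\cR)\mu$. Since $\mu(M_\mu)=1$, the two measures agree on $M_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Let $\cR_i=\{\omega(X)\cap M_{\mu^i}\neq\emptyset\}$. By Theorem~\ref{thm:main}, on $\cR_i$ one has $\Pi_t\to\mu^i$ almost surely and $X_t$ converges in distribution to $\mu^i$. In particular, the $\cR_i$ are almost surely disjoint. If their union has probability one, summing over $i$ gives the stated limit. Conversely, a mixture of the $\mu^i$ gives full mass to $E=\bigcup_iM_{\mu^i}$. If it is the limit of $\delta_xP_t$, then~\eqref{eq:cluster} shows that $\PP_x(\bigcup_i\cR_i)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tauber}]
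It suffices to work on $\cA=\cE_{c,n}\cap\{\Pi_t\to\mu\}$. Fix a test function $f$ and $\epsilon>0$. We begin with a Baire category argument, as in~\cite{HSZ17}. For integers $N\ge1$, let $C_N$ be the set of $y\in\supp\mu$ such that
\[
|P_sf(y)-P_{s'}f(y)|\le\epsilon\quad\text{and}\quad\int_0^sP_u\ell^*(y)du\le Ns\qquad\text{for all }s,s'\ge N.
\]
These sets are closed, by the Feller property and the lower semicontinuity of $\ell^*$. They cover the tame points of $\supp\mu$, so one of them has nonempty interior in $M_0$. Thus $B(w,2r)\cap M_0\subset C_N$ for some $N$, $r>0$ and $w\in\supp\mu$.

Put $\eta=\min(1/4,c\epsilon/(24N))$ and
\[
\sigma_t=\inf\{s\ge(1-2\eta)t:X_s\in B(w,r)\}\wedge(1-\eta)t.
\]
On $\cA$, the normalised occupation measure of the interval $[(1-2\eta)t,(1-\eta)t]$ converges to $\mu$, and $\mu(B(w,r))>0$. So, on $\cA$, the $\mathcal F_{\sigma_t}$-measurable event
\[
\mathcal V_t=\{d(X_{\sigma_t},w)\le r,\ d(X_{\sigma_t},M_0)<e^{-ct/2}\}
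\]
holds for all large $t$. On $\mathcal V_t$, for $t$ large, there is $y\in C_N$ within $e^{-ct/2}$ of $X_{\sigma_t}$. Markov's inequality gives
\[
\PP_y\Big(\int_0^{3\eta t}\ell^*(X_s)ds>ct/8\Big)\le24N\eta/c\le\epsilon.
\]
Lemma~\ref{lem:shadow}, with $\gamma=ct/8$ and $u=0$, then yields $|P_sf(X_{\sigma_t})-P_sf(y)|\le2\epsilon+3e^{-\gamma}$ for $s\le3\eta t$. Hence the oscillation of $s\mapsto P_sf(X_{\sigma_t})$ on $[\eta t,3\eta t]$ is at most $5\epsilon+6e^{-\gamma}$. Let
\[
\xi_t=f(X_t)-\frac1{\eta t}\int_t^{(1+\eta)t}f(X_s)ds.
\]
By the strong Markov property, $|\EE_x(\xi_t\mid\mathcal F_{\sigma_t})|\le5\epsilon+6e^{-\gamma}$ on $\mathcal V_t$. Lemma~\ref{lem:cond} gives $\limsup_t|\EE_x[\xi_t1_\cA]|\le5\epsilon$. On $\cA$, the average in $\xi_t$ converges to $\mu(f)$. As $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

It remains to prove the lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:cond}]
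The difference vanishes if $1_\cA$ is replaced by $\PP_x(\cA\mid\mathcal F_{\theta t})$. This martingale converges to $1_\cA$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shadow}]
Take $R=e^\gamma$ in Assumption~\ref{asm:lip}. With probability at least $1-e^{-\gamma}$,
\[
1\wedge d(X_t,Y_t)\le\exp\Big(-3\gamma+\int_0^t\ell(X_s)ds\Big)\quad\text{for all }t\ge0.
\]
Let $\tau=\inf\{t:d(X_t,Y_t)\ge1\}$. Before $\tau$ one has $\ell(X_s)\le\ell^*(Y_s)$. If $u$ and $v$ satisfy the premise, the right-hand side is therefore at most $e^{-2\gamma}<1$ for $t\le\tau\wedge v$. By right-continuity, $d(X_\tau,Y_\tau)\ge1$ when $\tau$ is finite. Hence $\tau>v$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regen}]
We use Nummelin's splitting~\cite{Num78} in the retrospective form of~\cite{MTY95}. Choose a jointly measurable $\rho$ with values in $[0,1]$ such that $\rho(y,y')P_1(y,dy')=a\,m(dy')$ for $y\in\overline O\cap M_0$. Set
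\[
\sigma_1=\inf\{t\ge0:Y_t\in O\},\qquad\sigma_{i+1}=\inf\{t\ge\sigma_i+1:Y_t\in O\}.
\]
Then $Y_{\sigma_i}\in\overline O\cap M_0$ when $\sigma_i<\infty$. Let $(V_i)$ be uniform on $[0,1]$, independent of each other and of everything else. Trial $i$ succeeds if $\sigma_i<\infty$ and $V_i\le\rho(Y_{\sigma_i},Y_{\sigma_i+1})$. Let $\zeta=\sigma_i+1$ for the first successful $i$, and $\zeta=\infty$ if there is none.

Condition on the past of $Y$ at $\sigma_i<\infty$ and on $V_1,\dots,V_{i-1}$. This determines $\sigma_i$ and the earlier trials. By the strong Markov property, the conditional probability that trial $i$ succeeds and $Y_{\sigma_i+1+\cdot}\in\Gamma$ is $a\PP_m(\Gamma)$. This proves (i). It also shows that the first $n$ trials all take place and fail with probability at most $(1-a)^n$. The times at which $Y\in O$ are covered by the intervals $[\sigma_i,\sigma_i+1)$. So $\int_0^t1_O(Y_s)ds\ge n$ implies $\sigma_n+1\le t$, and (ii) follows.
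\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:erg}]
We use the following theorem of Pichór and Rudnicki~\cite{PR00}. Suppose that a strongly continuous stochastic semigroup on $L^1$ has a unique invariant density, which is positive almost everywhere, and that one of its operators dominates a nonzero positive integral operator. Then every density converges to the invariant one in $L^1$.

Apply this to the action $g\mu\mapsto(g\mu)P_t$ on $L^1(\mu)$. By Assumption~\ref{asm:feller}, $(P_t)$ is strongly continuous on $L^2(\mu)$. So is its adjoint, which gives strong continuity on $L^1(\mu)$. By ergodicity, the only invariant density is $1$. At time $1$ the action dominates $g\mapsto a\mu(g1_O)\,dm/d\mu$. Hence $mP_t\to\mu$ in total variation.

The second assertion is a Markov analogue of Spitzer's form of the law of large numbers~\cite{Spi56}. Let $p_k$ be the $k$th term of the series. Work under $\PP_\mu$, and put
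\begin{gather*}
S_t=\int_0^t\big(g(X_s)-\mu(g)\big)ds,\qquad\tau_k=\inf\{t\ge q^k:X_t\in O\}\wedge2q^k,\\
E_k=\big\{\sup_{t\le q^k}|S_{\tau_k+1+t}-S_{\tau_k+1}|>\eta q^k\big\}.
\end{gather*}
By Birkhoff's theorem, almost surely $S_t=o(t)$ and $\Pi_t(O)\to\mu(O)>0$. So only finitely many $E_k$ occur, and $\tau_k<2q^k$ for all large $k$. The strong Markov property and the Doeblin condition give
\[
\PP_\mu(E_k\mid\mathcal F_{\tau_k})\ge a\,p_k1_{\{\tau_k<2q^k\}}.
\]
Choose an integer $N$ with $q^N\ge4$. Then $E_k\in\mathcal F_{4q^k}\subset\mathcal F_{\tau_{k+N}}$. Lévy's conditional Borel--Cantelli lemma, applied along each residue class modulo $N$, shows that $\sum_k\PP_\mu(E_k\mid\mathcal F_{\tau_k})<\infty$ almost surely. Hence $\sum_kp_k<\infty$.
\end{proof}

\end{document}
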